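# An elementary proof of the Sogge–Zelditch theorem on maximal eigenfunction growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sogge and Zelditch proved that Laplace eigenfunctions cannot have maximal growth near a point whose geodesic loops have measure zero. We give a short proof of this, including the uniformity in a neighbourhood of the point. The proof uses Green's formula and the Cauchy–Schwarz inequality for one nonnegative differential operator. It needs no wave equation, pseudodifferential operators, stationary phase, defect measures or Tauberian theorems. The $L^p$ part of the theorem follows, as in the original, by interpolation with Sogge's universal estimate.

## 1. Introduction

Let $M$ be a smooth compact Riemannian manifold without boundary, of dimension $n\ge2$. Throughout, $u$ is any solution of
$$-\Delta u=\lambda^2u,\qquad \|u\|_2=1,\qquad \lambda>0 .$$
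The bound $\|u\|_\infty=O(\lambda^{(n-1)/2})$ of Levitan, Avakumović and Hörmander (see [Hö]) is attained on the round sphere.

Let $G^t$ be the geodesic flow on the unit cosphere bundle $S^*M$. The set of loop directions at $x$ is
$$\mathcal L_x=\{\omega\in S_x^*M:\ G^t\omega\in S_x^*M\text{ for some }t>0\}.$$
We write $|\cdot|$ and $d\omega$ for surface measure on $S^*_xM$. We prove the following result.

**Theorem A** (Sogge–Zelditch [SZ1, Theorem 1.1]).

(i) *If $|\mathcal L_x|=0$, then for every $\varepsilon>0$ there are a neighbourhood $\mathcal N$ of $x$ and a number $\Lambda$ such that*
$$\|u\|_{L^\infty(\mathcal N)}\le\varepsilon\lambda^{\frac{n-1}2}\qquad(\lambda\ge\Lambda).$$

(ii) *If $|\mathcal L_x|=0$ for every $x\in M$, and $\frac{2(n+1)}{n-1}<p\le\infty$, then for every $\varepsilon>0$ there is a number $\Lambda$ such that*
$$\|u\|_{L^p(M)}\le\varepsilon\lambda^{\frac{n-1}2-\frac np}\qquad(\lambda\ge\Lambda).$$

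### Earlier proofs

The proofs I know follow three routes.

1. **The local Weyl law.** The original proof [SZ1] first establishes a local Weyl law with remainder $o(\lambda^{n-1})$, a result that overlaps with work of Safarov [Sa]. It uses a two-term expansion of the microlocalized wave kernel, propagation of singularities, and two Tauberian lemmas.

2. **Smoothed spectral projectors.** Sogge, Toth and Zelditch [STZ] removed the Tauberian lemmas, and replaced loop directions by recurrent directions. See also [SZ2, Proposition 1.3]. This is the shortest earlier proof I know. It still needs a pseudodifferential partition of unity, the short-time asymptotics of the microlocalized wave kernel, and propagation of singularities for long times.

3. **Defect measures and geodesic beams.** Galkowski [G1], building on [GT], bounds $u$ near $x$ in terms of its defect measure and then applies Poincaré recurrence. This uses the semiclassical calculus, coverings by tubes in phase space, and microlocal estimates in each tube. Canzani and Galkowski [CG] refined the method to obtain logarithmic gains under quantitative hypotheses.

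These works also contain results on Weyl remainders, quasimodes and rates, which are not treated here.

### What is new

Let $H$ be the generator of the geodesic flow, so that $Hf=\frac{d}{dt}f\circ G^t|_{t=0}$. Fix a number $\delta>0$ smaller than the injectivity radius of $M$. We deduce Theorem A from one inequality, which requires no assumption on the geodesics.

**Theorem B.** *Let $q\in C^\infty(S^*M)$ be real, and suppose that $a:=1+Hq$ is positive everywhere. Put*
$$I_a(y)=\int_{S^*_yM}\int_0^\delta\frac{dt\,d\omega}{a(G^t\omega)} .$$
*Then, as $\lambda\to\infty$, uniformly in $u$ and in $y\in M$,*
$$\lambda^{1-n}|u(y)|^2\le C_0\,I_a(y)+O_q(\lambda^{-1}).\tag{1}$$
*The constant $C_0$ depends only on $n$ and $\delta$. In particular, it does not depend on $q$.*

When $|\mathcal L_x|=0$, an explicit choice of $q$ makes $I_a(x)$ as small as we like. The neighbourhood in Theorem A then comes from the continuity of $I_a$.

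To my knowledge, inequality (1) and the resulting proof of Theorem A are new. The simplification is that $u$ is never decomposed in phase space and no wave is propagated, so conjugate points need no treatment. The long-time dynamics enter only through the choice of the function $q$.

Three ingredients are borrowed.

- Replacing an escape function by a polynomial in the momentum, and applying Gårding's inequality to the commutator, is a device of Morawetz, Ralston and Strauss [MRS]. Hassell and Tao [HT] used it for boundary values of eigenfunctions.
- Lemma 1 is a version of the reproducing formula in [So2, Lemma 5.1.3]. We prove it directly, using Hadamard's leading amplitude.
- Lemma 2 averages a cutoff to a non-returning set along the flow, as Canzani and Galkowski do (see [G2, §2.2]).

## 2. Three classical facts

Besides basic Riemannian geometry and the Weierstrass approximation theorem, the proofs of Theorem B and Theorem A(i) use only the following. We write $\langle v,w\rangle=\int_M v\bar w\,dV$.

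**(F1) Leibniz's rule.** A differential operator $P$ of order $k$ has a principal symbol $\sigma_P$. This is a smooth function on $T^*M$ that is a homogeneous polynomial of degree $k$ on each fibre. For smooth $v$ and smooth real $\varphi$,
$$P(e^{i\lambda\varphi}v)=\lambda^ke^{i\lambda\varphi}\big(\sigma_P(d\varphi)\,v+O(\lambda^{-1})\big).\tag{2}$$
The error is controlled by finitely many derivatives of $v$ and $\varphi$ on $\operatorname{supp}v$.

Every real polynomial of this kind is the symbol of a formally self-adjoint differential operator $Q$: patch local choices by a partition of unity, and symmetrize. If $Q$ has order $k$, then $\frac i2[-\Delta,Q]$ is formally self-adjoint of order $k+1$. Its symbol is the Poisson bracket $\{\frac12|\xi|^2,\sigma_Q\}$, which equals $H\sigma_Q$ on $S^*M$.

**(F2) Gårding's inequality** ([Gå]; see also [Sh, §9]). If $P$ is a formally self-adjoint differential operator of order $2m$ with $\sigma_P>0$ on $S^*M$, then there is a constant $C$ such that
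$$\langle Pv,v\rangle\ge-C\|v\|_2^2\qquad\text{for all }v\in C^\infty(M).$$
This is the elementary form of the inequality, proved by freezing coefficients and using Plancherel's theorem.

**(F3) The Euclidean Helmholtz kernel** ([DL, §§10.6, 10.7, 10.17]). The function $\Phi(s)=\frac i4(2\pi s)^{1-n/2}H^{(1)}_{n/2-1}(s)$, where $H^{(1)}_\nu$ is the Hankel function, solves
$$\Phi''+\tfrac{n-1}s\Phi'+\Phi=0\qquad(s>0).$$
As $s\to0$, we have $s^{n-1}\Phi(s)\to0$ and $s^{n-1}\Phi'(s)\to-1/|S^{n-1}|$. For $s\ge1$, with a constant $c_n$,
$$\Phi(s)=O\big(s^{-\frac{n-1}2}\big),\qquad \Phi'(s)=s^{-\frac{n-1}2}\big(c_ne^{is}+O(s^{-1})\big).$$

## 3. Green's formula

For $y\in M$, put $r=d(y,\cdot)$. In geodesic polar coordinates $(r,\omega)$ about $y$,
$$dV=\Theta\,r^{n-1}\,dr\,d\omega .$$
Here $\Theta$ is the Jacobian of $\exp_y$. It is smooth and positive on $\{r\le\delta\}$, equals $1$ at $y$, and depends smoothly on $y$.

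Fix a smooth real function $\chi$ with $\chi=1$ on $[0,\delta/2]$ and $\chi=0$ on $[\delta,\infty)$, and set
$$\beta=2c_n\,\chi'(r)\,\Theta^{-1/2}\,r^{-\frac{n-1}2}.$$
This function is supported in the annulus $\delta/2\le r\le\delta$. There, all derivatives of $\beta$ and $r$ are bounded uniformly in $y$.

**Lemma 1.** *As $\lambda\to\infty$, uniformly in $u$ and $y$,*
$$\lambda^{-\frac{n-1}2}u(y)=\int_Mu\,\beta\,e^{i\lambda r}\,dV+O(\lambda^{-1}).$$
*In particular, the left side is bounded.*

*Proof.* Put $F(r)=\lambda^{n-2}\Phi(\lambda r)$ and $\psi=\chi(r)\Theta^{-1/2}\in C^\infty(M)$. On radial functions,
$$\Delta=\partial_r^2+\Big(\frac{n-1}r+\frac{\partial_r\Theta}\Theta\Big)\partial_r .$$
Hence, away from $y$, the function $v=\psi F$ satisfies
$$(\Delta+\lambda^2)v=\Big(2\partial_r\psi+\psi\frac{\partial_r\Theta}{\Theta}\Big)F'+F\Delta\psi=2\chi'\Theta^{-1/2}F'+F\Delta\psi .$$
Green's formula gives
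$$\int_{r>\rho}u\,(\Delta+\lambda^2)v\,dV=\int_{r=\rho}(v\,\partial_ru-u\,\partial_rv)\,dS .$$
By (F3), the right side tends to $u(y)$ as $\rho\to0$. Therefore
$$u(y)=\int_M2u\,\chi'\Theta^{-1/2}F'\,dV+\int_Mu\,F\,\Delta\psi\,dV.\tag{3}$$

By (F3), the first integral equals
$$\lambda^{\frac{n-1}2}\Big(\int_M u\beta e^{i\lambda r}dV+O(\lambda^{-1})\Big).$$
In the second integral, $\Delta\psi$ is bounded uniformly in $y$, and (F3) gives
$$\|F\|_{L^1(r\le1/\lambda)}\le C\lambda^{-2},\qquad\|F\|_{L^2(1/\lambda\le r\le\delta)}\le C\lambda^{\frac{n-3}2}.$$
So the second integral is $O(\lambda^{-2}\|u\|_\infty+\lambda^{\frac{n-3}2})$.

Take the supremum over $y$ in (3) and absorb the term $\lambda^{-2}\|u\|_\infty$. This gives $\|u\|_\infty\le C\lambda^{\frac{n-1}2}$ for large $\lambda$. The second integral is therefore $O(\lambda^{\frac{n-3}2})$, as required. ∎

## 4. Proof of Theorem B

The idea is to construct a differential operator $A\ge0$ whose symbol is at least $a/4$ on $S^*M$, and whose expectation in an eigenfunction is known exactly.

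**Step 1: replace $q$ by a homogeneous polynomial.** Extend $q$ smoothly to $T^*M$. Apply the Weierstrass theorem, with first derivatives, in finitely many charts, and patch with a partition of unity on $M$. This approximates $q$ in $C^1(S^*M)$ by smooth real functions that are polynomial on the fibres. Choose such an approximation $q_1$ with
$$a_1:=1+Hq_1\ge a/2\quad\text{on }S^*M .$$

Let $\iota(z,\xi)=(z,-\xi)$, and let $q_2=\frac12(q_1-q_1\circ\iota)$ be the odd part of $q_1$. Since $\iota\circ G^t=G^{-t}\circ\iota$, we have $H(q_1\circ\iota)=-(Hq_1)\circ\iota$. Hence
$$b:=1+Hq_2=\tfrac12(a_1+a_1\circ\iota)\ge a/4>0\quad\text{on }S^*M.\tag{4}$$

The homogeneous components of $q_2$ all have odd degree. Multiplying them by powers of $|\xi|^2$ changes neither $q_2$ nor $Hq_2$ on $S^*M$. So we may assume that $q_2$ is homogeneous of degree $2m-1$ for some $m\ge1$.

**Step 2: the operator.** Let $Q$ be a formally self-adjoint differential operator with principal symbol $q_2$, and put
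$$A=(-\Delta)^m+\tfrac i2[-\Delta,Q]+C_1 .$$
By (F1), $A$ is formally self-adjoint of order $2m$, and $\sigma_A=b>0$ on $S^*M$. By (F2), we can fix the constant $C_1$ so that $\langle Av,v\rangle\ge0$ for all smooth $v$. The operator $A$ does not depend on $\lambda$, $u$ or $y$. Implied constants below may depend on it.

The conjugate $\bar u$ is also a normalized eigenfunction, so
$$\langle[\Delta,Q]\bar u,\bar u\rangle=\langle Q\bar u,\Delta\bar u\rangle-\langle Q\Delta\bar u,\bar u\rangle=0 .$$
Therefore
$$\lambda^{-2m}\langle A\bar u,\bar u\rangle=1+C_1\lambda^{-2m}.\tag{5}$$

**Step 3: Cauchy–Schwarz.** Since $|dr|=1$ on the support of $\beta$, we may define the smooth function
$$w=\frac{\beta\,e^{i\lambda r}}{b(dr)} .$$
By (2), $\lambda^{-2m}Aw=\beta e^{i\lambda r}+O(\lambda^{-1})$ in the supremum norm, uniformly in $y$. Pair this with $\bar u$, using Lemma 1, and then with $w$:
$$\lambda^{-2m}\langle Aw,\bar u\rangle=\lambda^{-\frac{n-1}2}u(y)+O(\lambda^{-1}),\tag{6}$$
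$$\lambda^{-2m}\langle Aw,w\rangle=\int_M\frac{|\beta|^2}{b(dr)}\,dV+O(\lambda^{-1}).\tag{7}$$

Because $A\ge0$,
$$|\langle Aw,\bar u\rangle|^2\le\langle A\bar u,\bar u\rangle\,\langle Aw,w\rangle .$$
Insert (5), (6) and (7). Their main terms are bounded, so we obtain
$$\lambda^{1-n}|u(y)|^2\le\int_M\frac{|\beta|^2}{b(dr)}\,dV+O(\lambda^{-1}).$$

In polar coordinates, $|\beta|^2dV=4|c_n|^2\chi'(r)^2\,dr\,d\omega$. By Gauss's lemma, the covector $dr$ at the point with polar coordinates $(t,\omega)$ is $G^t\omega$. Together with (4), this proves (1) with $C_0=16|c_n|^2\max|\chi'|^2$. ∎

## 5. Proof of Theorem A

**Lemma 2.** *Suppose $|\mathcal L_x|=0$, and let $0<\eta<1$. Then there is a real $q\in C^\infty(S^*M)$ such that $a=1+Hq\ge\frac12$ and*
$$I_a(x)\le\big(|S^{n-1}|+2\big)\,\delta\eta .$$

*Proof.* Choose a compact set $K\subset S_x^*M\setminus\mathcal L_x$ with $|S_x^*M\setminus K|<\eta$. Then
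$$G^tK\cap K=\emptyset\qquad\text{for all }t>0.\tag{8}$$
So the compact set $\Gamma=\bigcup_{0\le s\le\delta}G^sK$ is disjoint from $G^t\Gamma$ for every $t>\delta$.

Put $T=4\delta/\eta$. By compactness, $\Gamma$ has an open neighbourhood $U\subset S^*M$ that is disjoint from $G^tU$ for all $t\in[2\delta,T]$. On an orbit segment of length $T$, any two times at which the orbit lies in $U$ therefore differ by less than $2\delta$.

Choose $f\in C_c^\infty(U)$ with $0\le f\le1$ and $f=1$ on $\Gamma$. Then, everywhere on $S^*M$,
$$f_T:=\frac1T\int_0^Tf\circ G^t\,dt\le\frac{2\delta}T=\frac\eta2 .$$
Define
$$q=-\frac1\eta\int_0^T\Big(1-\frac tT\Big)f\circ G^t\,dt .$$
Since $H(f\circ G^t)=\partial_t(f\circ G^t)$, integration by parts gives $Hq=(f-f_T)/\eta$. Thus
$$a=1+Hq\ge\frac12+\frac f\eta .$$
For $0\le t\le\delta$, the integrand $1/a(G^t\omega)$ is at most $\eta$ if $\omega\in K$, and at most $2$ otherwise. Integrating gives the lemma. ∎

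**Proof of Theorem A(i).** By Lemma 2, fix $q$ with $C_0I_a(x)<\varepsilon^2/2$. The function $I_a$ is continuous, so
$$\mathcal N=\{y\in M:\ C_0I_a(y)<\varepsilon^2/2\}$$
is a neighbourhood of $x$. Choose $\Lambda$ so that, for $\lambda\ge\Lambda$, (1) holds with error term at most $\varepsilon^2/2$. Then $\lambda^{1-n}|u(y)|^2\le\varepsilon^2$ for all $y\in\mathcal N$ and $\lambda\ge\Lambda$. ∎

**Proof of Theorem A(ii).** Cover $M$ by finitely many of the neighbourhoods from (i). This gives $\|u\|_\infty=o(\lambda^{\frac{n-1}2})$ uniformly in $u$, which is the case $p=\infty$.

For finite $p$ we use, as [SZ1] does, Sogge's estimate [So1]. It states that on every compact manifold without boundary,
$$\|u\|_{p_c}\le C\lambda^{\frac{n-1}2-\frac n{p_c}}\qquad\text{for }\lambda\ge1,\quad p_c=\frac{2(n+1)}{n-1}.$$
This estimate holds on the sphere too, so the little-$o$ gain comes entirely from (i). For $p_c<p<\infty$, put $\theta=p_c/p<1$. Then
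$$\|u\|_p\le\|u\|_{p_c}^{\theta}\,\|u\|_\infty^{1-\theta}=o\big(\lambda^{\frac{n-1}2-\frac np}\big).\qquad∎$$

## 6. Recurrent directions

The same proof gives the refinement of [STZ] for eigenfunctions. Call $\omega\in S_x^*M$ *recurrent* if its orbit meets every neighbourhood of $\omega$ in $S_x^*M$ both at some positive time and at some negative time. The recurrent directions form a subset $\mathcal R_x$ of $\mathcal L_x$.

**Corollary.** *Theorem A holds with $\mathcal R_x$ in place of $\mathcal L_x$.*

*Proof.* Only Lemma 2 needs a change. As in [G2], take a countable base $(V_j)$ for the topology of $S_x^*M$. The Borel sets
$$E_j^\pm=\{\omega\in V_j:\ G^{\pm t}\omega\notin V_j\text{ for all }t>0\}$$
cover $S_x^*M\setminus\mathcal R_x$, and each of them satisfies (8).

If $|\mathcal R_x|=0$, there are therefore compact sets $K_1,\dots,K_N$, each satisfying (8), whose union $K$ has $|S_x^*M\setminus K|<\eta$. Take $T=4N\delta/\eta$. Construct a cutoff for each $K_i$ as in Lemma 2, and let $f$ be their sum. Then $f_T\le 2N\delta/T=\eta/2$, and $f\ge1$ on $\bigcup_{0\le s\le\delta}G^sK$. The rest of the proof is unchanged. ∎

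## References

[CG] Y. Canzani and J. Galkowski, *Eigenfunction concentration via geodesic beams*, J. Reine Angew. Math. 775 (2021), 197–257.

[DL] *NIST Digital Library of Mathematical Functions*, Chapter 10.

[G1] J. Galkowski, *Defect measures of eigenfunctions with maximal $L^\infty$ growth*, Ann. Inst. Fourier 69 (2019); arXiv:1704.01452.

[G2] J. Galkowski, *A microlocal approach to eigenfunction concentration*, Journées Équations aux dérivées partielles (2018), Exposé III; arXiv:1809.08677.

[GT] J. Galkowski and J. A. Toth, *Eigenfunction scarring and improvements in $L^\infty$ bounds*, Anal. PDE 11 (2018), 801–812.

[Gå] L. Gårding, *Dirichlet's problem for linear elliptic partial differential equations*, Math. Scand. 1 (1953), 55–72.

[HT] A. Hassell and T. Tao, *Upper and lower bounds for normal derivatives of Dirichlet eigenfunctions*, Math. Res. Lett. 9 (2002), 289–305.

[Hö] L. Hörmander, *The spectral function of an elliptic operator*, Acta Math. 121 (1968), 193–218.

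[MRS] C. S. Morawetz, J. V. Ralston and W. A. Strauss, *Decay of solutions of the wave equation outside nontrapping obstacles*, Comm. Pure Appl. Math. 30 (1977), 447–508.

[Sa] Yu. Safarov, *Asymptotics of a spectral function of a positive elliptic operator without a nontrapping condition*, Funct. Anal. Appl. 22 (1988), 213–223.

[Sh] M. A. Shubin, *Pseudodifferential Operators and Spectral Theory*, 2nd ed., Springer, 2001.

[So1] C. D. Sogge, *Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds*, J. Funct. Anal. 77 (1988), 123–138.

[So2] C. D. Sogge, *Fourier Integrals in Classical Analysis*, Cambridge University Press, 1993.

[STZ] C. D. Sogge, J. A. Toth and S. Zelditch, *About the blowup of quasimodes on Riemannian manifolds*, J. Geom. Anal. 21 (2011), 150–173.

[SZ1] C. D. Sogge and S. Zelditch, *Riemannian manifolds with maximal eigenfunction growth*, Duke Math. J. 114 (2002), 387–437.

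[SZ2] C. D. Sogge and S. Zelditch, *Focal points and sup-norms of eigenfunctions*, Rev. Mat. Iberoam. 32 (2016), 971–994.
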